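\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Limits of Gaudin algebras via rational normal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chervov, Falqui and Rybnikov showed that, when several of the points
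$z_1,\dots,z_n$ collide, the Gaudin algebra
$\A(z_1,\dots,z_n)\subset U(\gg)^{\otimes n}$ tends to a product of
two smaller Gaudin algebras. We give a short proof of this theorem
for every reductive $\gg$. A Gaudin algebra is generated by the
values of fixed homogeneous polynomials on a rational normal curve,
and one rank computation shows that it is enough to pass to the limit
in the curve. We also recover the applications to bending flows, to
the Gelfand--Tsetlin algebra and to the simplicity of the spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gaudin model \cite{G} is a quantum spin chain attached to a
semisimple Lie algebra $\gg$ and to distinct complex numbers
$z_1,\dots,z_n$. Its hamiltonians are
$$
H_i=\sum_{j\ne i}\sum_a\frac{x_a^{(i)}x_a^{(j)}}{z_i-z_j}
\in U(\gg)^{\otimes n},
$$
where $x_a$ runs over an orthonormal basis of $\gg$ and the
superscript indicates the tensor factor. Using the center at the
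critical level, Feigin, Frenkel and Reshetikhin \cite{FFR} included
the $H_i$ in a large commutative subalgebra $\A(z_1,\dots,z_n)$, the
\emph{Gaudin algebra}.

Chervov, Falqui and Rybnikov \cite[Theorem 1]{CFR} found the limit of
this algebra when a group of points collides. It is the product of
two Gaudin algebras: one treats the whole group as a single point,
and the other records the relative positions inside the group. That
the limit contains this product is a direct computation. The
difficulty is to show that it contains nothing else. In \cite{CFR}
this is done by showing that both the Gaudin algebra and the product
are freely generated by suitable Laurent coefficients, and comparing
Poincar\'e series. Freeness is obtained by a further degeneration to
quantum shift of argument subalgebras, and rests on two theorems of
\cite{Ryb1} and on the Mishchenko--Fomenko theorem \cite{MF}.

The result was later extended to the whole Deligne--Mumford space
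$\overline{M}_{0,n+1}$, in \cite{AFV} for the quadratic hamiltonians
and in \cite{Ryb2} for the full algebra. The latter paper starts from
the same free generators, and also uses Kostant's theorem that
$U(\gg)$ is free over its center. Further flat families, with
generators attached to trees, are constructed in \cite{IKR}. For
distinct points, free generators of the classical Gaudin algebra can
also be obtained by bi-Hamiltonian methods \cite{Y}.

The proof given here needs no prior information on the size of any of
these algebras, and no description of how the two factors overlap.
There are homogeneous polynomial maps
$S_l:\cc^n\to U(\gg)^{\otimes n}$ of degrees $d_l$, independent of
the $z_i$, whose values on the curve
$$
w\mapsto\Bigl(\frac1{z_1-w}:\dots:\frac1{z_n-w}\Bigr)
$$
generate $\A(z_1,\dots,z_n)$. The curve has degree $n-1$, so $S_l$
takes \emph{at most} $d_l(n-1)+1$ linearly independent values on it.
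On the limit curve we find \emph{that many} values for each $l$, with
algebraically independent symbols. Moved to a nearby curve, they have
to generate its Gaudin algebra, and the theorem follows. Apart from
the construction of the Gaudin algebra, we use only $sl_2$-theory and
two classical properties of invariant polynomials.

Several ingredients are borrowed. Generating the Gaudin algebra by
values is standard (see e.g.\ \cite{HKRW}). The curves are Kapranov's
Veronese curves \cite{Kap}, and the two components of the limit curve
correspond to the two Lax matrices of \cite{CFR2}. Computing
gradients on a principal $sl_2$-triple is the method of \cite{MF}
(see also \cite{FFTL}). Controlling a limit by generators with
independent symbols is the usual approach, cf.\ \cite{Sh,CFR,IKR}.
What we add is the rank estimate of Lemma~\ref{rank}, which depends
only on the curve passing through the coordinate points, and the
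choice of generators on the limit curve rather than on the general
one.

Section~\ref{prelim} contains the definitions and the upper bound.
The limit theorem is proved in section~\ref{limits}. The remaining
sections rederive the applications given in \cite{CFR}: bending flows
in section~\ref{bending}, the Gelfand--Tsetlin algebra in
section~\ref{duality}, and simplicity of the spectrum in
section~\ref{spectrum}. Our Theorems 1--3 are numbered as in
\cite{CFR}.

\section{Preliminaries}\label{prelim}

Throughout, $\gg$ is a complex reductive Lie algebra, identified with
$\gg^*$ by a nondegenerate invariant symmetric form. Let $\Phi_l$,
$l=1,\dots,\rk\gg$, be free homogeneous generators of $S(\gg)^\gg$.
Put
$$
d_l=\deg\Phi_l,\qquad N_l=d_l(n-1)+1 .
$$
We write $U=U(\gg)^{\otimes n}$ and denote by $U_{(p)}$ the
finite-dimensional terms of its Poincar\'e--Birkhoff--Witt
filtration. Thus $\gr U$ consists of the polynomial functions of
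$(X_1,\dots,X_n)\in\gg^n$. The standard basis of $\cc^n$ is
$\ep_1,\dots,\ep_n$.

\subsection{Definition of Gaudin subalgebras.}
Let $\gg_-=\gg\otimes t^{-1}\cc[t^{-1}]$ and $g[m]=g\otimes t^m$. The
operators $\partial_t$ and $t\partial_t$ act on $U(\gg_-)$ by
derivations. Let $i_{-1}:S(\gg)\to S(\gg_-)$ be the homomorphism
given by $g\mapsto g[-1]$. Gaudin algebras are defined by means of
the following result.

\begin{Fact}[\cite{FF,FFR,Fr}]\label{ff}
There are $\gg$-invariant elements $S_l\in U(\gg_-)$, homogeneous for
$t\partial_t$, such that $\gr S_l=i_{-1}(\Phi_l)$ and the elements
$\partial_t^jS_l$, $j\ge0$, generate a commutative subalgebra
$\A\subset U(\gg_-)$.
\end{Fact}

Every $\xi\in\cc^n$, possibly with zero or repeated coordinates,
gives a homomorphism
$$
\psi_\xi:U(\gg_-)\to U,\qquad
\psi_\xi(g[-m])=\sum_{i=1}^n\xi_i^m g^{(i)}.
$$
For a collection $\bz=(z_1,\dots,z_n)$ of distinct nonzero numbers,
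the Gaudin algebra is $\A(\bz)=\psi_{(1/z_1,\dots,1/z_n)}(\A)$.
Proposition~\ref{generators} below shows that it is unchanged by a
common shift of the $z_i$. As usual, this defines $\A(\bz)$ also when
one of the $z_i$ is zero.

\subsection{Gradients of invariant polynomials.}
Fix a principal $sl_2$-triple $e,h,f$ in $\gg$, with $[h,e]=2e$. The
eigenvalues of $\ad h$ are even. Its kernel is a Cartan subalgebra
$\hh$, and its eigenspaces with nonnegative eigenvalues add up to a
Borel subalgebra $\bb$.

\begin{Fact}[\cite{K1,K2}]\label{invariants}
We have $\sum_l d_l=\dim\bb$, and the gradients $\nabla\Phi_l(h)$
form a basis of $\hh$.
\end{Fact}

Define vectors $v_{l,j}\in\gg$ by
$\nabla\Phi_l(h+\tau e)=\sum_{j=0}^{d_l-1}\tau^jv_{l,j}$. The next
lemma goes back to \cite{MF}; we include its proof.

\begin{Lemma}\label{borel}
The vectors $v_{l,j}$ are linearly independent.
\end{Lemma}

\begin{proof}
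Since $h+\tau e=\exp(-\frac\tau2\ad e)h$ and $\Phi_l$ is invariant,
$$
\nabla\Phi_l(h+\tau e)=\exp(-\tfrac\tau2\ad e)\nabla\Phi_l(h).
$$
So the $v_{l,j}$ span $\sum_{j\ge0}(\ad e)^j\hh$, which is $\bb$ by
$sl_2$-theory. Their number is $\sum_ld_l=\dim\bb$.
\end{proof}

\subsection{The generators of $\A(\bz)$ as values on a curve.}
Put $S_l(\xi)=\psi_\xi(S_l)$. By Fact~\ref{ff}, $S_l$ is a linear
combination of monomials $g_1[-m_1]\cdots g_p[-m_p]$ with
$m_1+\dots+m_p=d_l$. Hence $\xi\mapsto S_l(\xi)$ is a homogeneous
polynomial map $\cc^n\to U_{(d_l)}$ of degree $d_l$. The
\emph{symbol} of $S_l(\xi)$, by which we mean its class in
$U_{(d_l)}/U_{(d_l-1)}$, is
\begin{equation}\label{symbol}
\Phi_l(\xi_1X_1+\dots+\xi_nX_n).
\end{equation}

For a subset $C\subset\cc^n$, let $E_l(C)$ be the linear span of the
$S_l(\xi)$ with $\xi\in C$, and let $\A[C]\subset U$ be the
subalgebra generated by all the $E_l(C)$. They do not change when $C$
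is replaced by its closure. A \emph{cone} will mean a nonempty subset
stable under multiplication by $\cc^\times$. Set
$$
\gamma_\bz(w)=\Bigl(\frac1{z_1-w},\dots,\frac1{z_n-w}\Bigr),\qquad
C(\bz)=\{c\,\gamma_\bz(w)\mid c\ne0,\ w\ne z_1,\dots,z_n\}.
$$
All coordinates are nonzero on the cone $C(\bz)$, and its closure
contains every $\ep_i=\lim_{w\to z_i}(z_i-w)\gamma_\bz(w)$.

\begin{Proposition}\label{generators}
We have $\A(\bz)=\A[C(\bz)]$ and $\dim E_l(C(\bz))\le N_l$.
\end{Proposition}

\begin{proof}
The identity
$\frac{d}{dw}\psi_{\gamma_\bz(w)}=-\psi_{\gamma_\bz(w)}\circ\partial_t$
holds on the elements $g[-m]$, hence on $U(\gg_-)$. Therefore
$\A(\bz)$ is generated by the Taylor coefficients at $w=0$ of the
rational functions $S_l(\gamma_\bz(w))$. The Taylor coefficients of a
rational function span the same space as its values, which gives the
first claim.

The vector $\prod_i(z_i-w)\cdot\gamma_\bz(w)$ is a polynomial in $w$
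of degree $n-1$. Substituting it into $S_l$ gives a polynomial of
degree at most $d_l(n-1)$, whose coefficients span $E_l(C(\bz))$.
\end{proof}

\section{Limits of Gaudin algebras}\label{limits}

Limits are understood as in \cite{CFR}: for subalgebras
$B(s)\subset U$ defined for small $s\ne0$,
$$
\lim_{s\to0}B(s)=\bigcup_{p\ge0}\ \lim_{s\to0}\bigl(B(s)\cap U_{(p)}\bigr),
$$
where each limit on the right is taken in a Grassmannian of
$U_{(p)}$. The existence of these limits is part of our assertions.

Call a cone $C\subset\cc^n$ \emph{admissible} if $\xi_n\ne0$ for all
$\xi\in C$ and the closure of $C$ contains $\ep_1,\dots,\ep_{n-1}$.
Let $G_l(\xi)\in\gg^n=\cc^n\otimes\gg$ be the gradient of the
function \eqref{symbol} at the point $(X_1,\dots,X_n)=(e,\dots,e,h)$.

\begin{Lemma}\label{rank}
An admissible cone $C$ contains points $\xi^{l,a}$, where
$1\le l\le\rk\gg$ and $1\le a\le N_l$, such that all the vectors
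$G_l(\xi^{l,a})$ together are linearly independent.
\end{Lemma}

\begin{proof}
Put $\tau=\xi_1+\dots+\xi_{n-1}$ and $C_1=\{\xi\in C\mid\xi_n=1\}$.
For $\xi\in C_1$,
$$
G_l(\xi)=\xi\otimes\nabla\Phi_l(h+\tau e)
=\sum_{i=1}^n\sum_{j=0}^{d_l-1}\xi_i\tau^j\;\ep_i\otimes v_{l,j}.
$$
The vectors $\ep_i\otimes v_{l,j}$ are linearly independent by
Lemma~\ref{borel}, so we may treat each $l$ separately. As row rank
equals column rank, it suffices to find $N_l$ linearly independent
functions on $C_1$ among the coefficients $\xi_i\tau^j$. We take
$\xi_n=1$ and the $\xi_i\tau^j$ with $i<n$, $0\le j<d_l$.

Suppose that $c+\sum_{i<n}\sum_j c_{ij}\xi_i\tau^j=0$ is a nontrivial
relation on $C_1$. Then some $c_{ij}$ is nonzero; let $q$ be the
largest $j$ for which this happens. The homogeneous polynomial
$$
c\,\xi_n^{q+1}+\sum_{i<n}\sum_{j\le q}c_{ij}\,\xi_i\tau^j\xi_n^{q-j}
$$
vanishes on $C=\cc^\times C_1$, hence on its closure. Its value at
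$\ep_i$ is $c_{iq}$ for each $i<n$. So all the $c_{iq}$ vanish, a
contradiction.
\end{proof}

\begin{Proposition}\label{criterion}
Let $\bz(s)$, for small $s\ne0$, be collections of $n$ distinct
numbers. Let $C$ be an admissible cone each point of which has the
form $\lim_{s\to0}\xi(s)$ with $\xi(s)\in C(\bz(s))$. Then
$$
\lim_{s\to0}\A(\bz(s))=\A[C].
$$
This is a free commutative algebra, with $N_l$ generators of degree
$d_l$ for each $l$.
\end{Proposition}

\begin{proof}
Take the points $\xi^{l,a}(0)=\xi^{l,a}$ of Lemma~\ref{rank}, choose
$\xi^{l,a}(s)\in C(\bz(s))$ tending to them, and put
$T_{l,a}(s)=S_l(\xi^{l,a}(s))$. For fixed $s\ne0$ these elements
commute, since they lie in $\A(\bz(s))$. By continuity they also
commute for $s=0$.

For all small $s$, including $s=0$, the gradients $G_l(\xi^{l,a}(s))$
are linearly independent, so the symbols of the $T_{l,a}(s)$ are
algebraically independent. Give $T_{l,a}(s)$ the weight $d_l$. It
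follows that
\begin{itemize}
\item[$(*)$] a nonzero polynomial of weighted degree $p$, evaluated
at the $T_{l,a}(s)$, lies in $U_{(p)}$ and not in $U_{(p-1)}$.
\end{itemize}

Let $s\ne0$. The $N_l$ linearly independent elements $T_{l,a}(s)$ lie
in $E_l(C(\bz(s)))$. By Proposition~\ref{generators} they span this
space, and as $l$ varies they generate $\A(\bz(s))$. By $(*)$, the
monomials of weight at most $p$ in the $T_{l,a}(s)$ form a basis of
$\A(\bz(s))\cap U_{(p)}$. As $s\to0$ they tend to the same monomials
in the $T_{l,a}(0)$, which are linearly independent, again by $(*)$.
Thus $B=\lim\A(\bz(s))$ exists and is freely generated by the
$T_{l,a}(0)$. In particular $B\subset\A[C]$.

Conversely, if $\xi=\lim\xi(s)$ is a point of $C$, then $S_l(\xi)$ is
the limit of the elements $S_l(\xi(s))\in\A(\bz(s))\cap U_{(d_l)}$,
and so lies in $B$.
\end{proof}

Now let $0\le k<n$, and let $\diag_m:U(\gg)\to U(\gg)^{\otimes m}$ be
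the homomorphism sending $g\in\gg$ to $\sum_ig^{(i)}$. Define
$$
D_{k,n}=\id^{\otimes k}\otimes\diag_{n-k}:U(\gg)^{\otimes(k+1)}\to U,
$$
$$
I_{k,n}=1^{\otimes k}\otimes\id^{\otimes(n-k)}:U(\gg)^{\otimes(n-k)}\to U.
$$

\begin{Theorem}\label{main}
Let each of $\bz'=(z_1,\dots,z_k,z)$ and $\bz''=(u_1,\dots,u_{n-k})$
be a collection of distinct complex numbers. Then
$$
\lim_{s\to0}\A(z_1,\dots,z_k,z+su_1,\dots,z+su_{n-k})
=D_{k,n}(\A(\bz'))\cdot I_{k,n}(\A(\bz'')).
$$
\end{Theorem}

\begin{proof}
Let $\bz(s)$ be the collection on the left. Define linear maps
$\delta:\cc^{k+1}\to\cc^n$ and $\iota:\cc^{n-k}\to\cc^n$ by
$$
\delta(\eta)=(\eta_1,\dots,\eta_k,\eta_{k+1},\dots,\eta_{k+1}),\qquad
\iota(\eta)=(0,\dots,0,\eta_1,\dots,\eta_{n-k}),
$$
and put $C=\delta(C(\bz'))\cup\iota(C(\bz''))$. This cone is
admissible: the last coordinate does not vanish on it, the closure of
the first part contains $\ep_1,\dots,\ep_k$, and the closure of the
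second contains $\ep_{k+1},\dots,\ep_n$. For fixed $w\notin\bz'$ and
$v\notin\bz''$ we have
$$
\lim_{s\to0}\gamma_{\bz(s)}(w)=\delta(\gamma_{\bz'}(w)),\qquad
\lim_{s\to0}s\,\gamma_{\bz(s)}(z+sv)=\iota(\gamma_{\bz''}(v)).
$$
By Proposition~\ref{criterion}, the limit of $\A(\bz(s))$ is the
commutative algebra $\A[C]$.

Finally, $\psi_{\delta(\eta)}=D_{k,n}\circ\psi_\eta$ and
$\psi_{\iota(\eta)}=I_{k,n}\circ\psi_\eta$, as one sees on the
elements $g[-m]$. So $\A[C]$ is generated by $D_{k,n}(\A(\bz'))$ and
$I_{k,n}(\A(\bz''))$. Being commutative, it is their product.
\end{proof}

\section{Quantization of bending flows}\label{bending}

Let $n\ge2$. The most degenerate algebra of \cite{CFR}, denoted
$\A_{\lim}$, is generated by the subalgebras
$1^{\otimes(i-1)}\otimes D_{1,n-i+1}(\A(z_1,z_2))$ for
$i=1,\dots,n-1$. Since $C(z_1,z_2)$ is dense in $\cc^2$,
$$
\A_{\lim}=\A[P_1\cup\dots\cup P_{n-1}],\qquad
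P_i=\{(0,\dots,0,a,b,\dots,b)\mid a,b\in\cc\},
$$
where $a$ is the $i$-th coordinate. This algebra can be reached in a
single limit.

\begin{Proposition}\label{alim}
We have $\A_{\lim}=\lim_{s\to0}\A(s,s^2,\dots,s^n)$. For $i<n$, every
coefficient of the polynomial
$x\mapsto\Phi_l(X_i+x(X_{i+1}+\dots+X_n))$ is the symbol of an
element of $\A_{\lim}$.
\end{Proposition}

\begin{proof}
For $\bz(s)=(s,\dots,s^n)$, $i<n$ and $v\ne0,1$ we have
$$
\lim_{s\to0}s^i\gamma_{\bz(s)}(s^iv)
=\Bigl(0,\dots,0,\frac1{1-v},-\frac1v,\dots,-\frac1v\Bigr)\in P_i .
$$
The nonzero multiples of these vectors form an admissible cone with
closure $P_1\cup\dots\cup P_{n-1}$, so Proposition~\ref{criterion}
applies. For the second claim, take the coefficients of
$S_l(0,\dots,0,1,x,\dots,x)$ and use \eqref{symbol}.
\end{proof}

For $\gg=gl_N$ and $\Phi_l(X)=\Tr X^l$, these symbols are the bending
flow hamiltonians of \cite{FM}.

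For $1\le j\le n$, let $Z_j\subset U$ be the image of the center of
$U(\gg)$ under the diagonal embedding into the last $j$ factors. The
elements $S_l(1)\in U(\gg)$ are central and have symbols $\Phi_l$, so
they generate the center. Hence $Z_j$ is generated by the elements
$S_l(0,\dots,0,1,\dots,1)$ with $j$ ones, and
\begin{equation}\label{centers}
Z_1,\dots,Z_n\subset\A_{\lim}.
\end{equation}

\section{$(gl_N,gl_M)$ duality and the Gelfand--Tsetlin algebra}
\label{duality}

Let $\gg=gl_N$, $n=M$ and $W=\cc^N\otimes\cc^M$. Both
$U(gl_N)^{\otimes M}$ and $U(gl_M)$ act on
$S(W)=S(\cc^N)^{\otimes M}$. Let $gl_j\subset gl_M$ correspond to the
last $j$ basis vectors of $\cc^M$. The Gelfand--Tsetlin algebra
$\A_{GT}\subset U(gl_M)$ is generated by the centers of
$U(gl_1),\dots,U(gl_M)$. Let $\D_j$ be the algebra of polynomial
differential operators in the variables of the last $j$ factors of
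$S(W)$. It contains the images of $gl_j$ and of $gl_N$, the latter
acting diagonally on these factors.

\begin{Fact}\label{howe}
\begin{enumerate}
\item \cite{H} The images of $U(gl_N)$ and $U(gl_j)$ in $\D_j$ are
each other's centralizers, and the centers of $U(gl_N)$ and $U(gl_j)$
have the same image.
\item \cite{Kn} The centralizer of $gl_{j-1}$ in $U(gl_j)$ is
generated by the centers of $U(gl_j)$ and $U(gl_{j-1})$.
\end{enumerate}
\end{Fact}

The link between bending flows and Gelfand--Tsetlin theory originates
in \cite{FlM}. In \cite{CFR} the next theorem is derived from a
duality between Gaudin and shift of argument algebras. The classical
Fact~\ref{howe} is enough.

\begin{Theorem}
The algebras $\A_{\lim}$ and $\A_{GT}$ have the same image in
$\End S(W)$.
\end{Theorem}

\begin{proof}
By \eqref{centers} and Fact~\ref{howe}(1), the image of $\A_{\lim}$
contains that of $\A_{GT}$.

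Conversely, let $\xi\in P_i$ and $j=M-i+1$. The element $S_l(\xi)$
lies in the algebra generated by $gl_N^{(i)}$ and by the diagonal
$gl_N$ of the last $j-1$ factors. So its image lies in $\D_j$ and
commutes with $gl_{j-1}$. Since $S_l$ is $gl_N$-invariant, this image
comes from an element of $U(gl_j)$, by Fact~\ref{howe}(1). The
adjoint action of $gl_{j-1}$ on $U(gl_j)$ is completely reducible, so
this element can be chosen to commute with $gl_{j-1}$. It then lies
in $\A_{GT}$ by Fact~\ref{howe}(2).
\end{proof}

\section{Simplicity of the spectrum for symmetric powers}
\label{spectrum}

Let $\gg=gl_N$ and $V=S^{m_1}\cc^N\otimes\dots\otimes S^{m_n}\cc^N$,
with integers $m_i\ge0$. Gaudin algebras and their limits commute
with the diagonal $gl_N$, so they preserve the space $V^{sing}$ of
its singular vectors.

\begin{Theorem}
For $\bz$ in a nonempty Zariski open subset of $\cc^n$, the spectrum
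of $\A(\bz)$ on $V^{sing}$ is simple.
\end{Theorem}

\begin{proof}
We may assume $n\ge2$. By Pieri's rule, the tensor product of an
irreducible module with a symmetric power of $\cc^N$ is multiplicity
free. Decompose the product of the last $j$ factors of $V$
successively for $j=1,\dots,n$. This splits $V$ into irreducible
summands labelled by distinct sequences of highest weights
$(\nu_1,\dots,\nu_n)$, and $Z_j$ acts on such a summand by the
central character of $\nu_j$. Each summand has one singular line, and
central characters separate irreducible finite-dimensional modules.
By \eqref{centers}, some $T\in\A_{\lim}$ therefore has distinct
eigenvalues on $V^{sing}$.

By Proposition~\ref{alim}, $T$ is a limit of elements of Gaudin
algebras. So for some $\bz$ there is an element of $\A(\bz)$ with
distinct eigenvalues on $V^{sing}$. Write it as a polynomial in
finitely many elements $S_l(\gamma_\bz(w_a))$. Keep this polynomial
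and the $w_a$ fixed, and let $\bz$ vary. The discriminant of the
resulting operator on $V^{sing}$ is a nonzero rational function of
$\bz$, and the theorem follows.
\end{proof}

\begin{Remark}
Generic simplicity of the spectrum is now known for all semisimple
$\gg$ and all dominant integral weights, by deeper methods
\cite{Ryb3}.
\end{Remark}

\end{document}
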